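\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{keylemma}[equation]{Key Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{facts}[equation]{Facts}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title[Smooth Schubert Varieties and Paths]{Smooth Schubert Varieties\\ and Paths in the Dynkin Diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schubert varieties, parabolic subgroups, Gelfand-MacPherson resolutions}
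\subjclass[2010]{14M15, 20F55}

\begin{abstract}
We give a short proof of Larson's theorem that a smooth simply laced Schubert variety is a twisted product of parabolic subgroups, with its full stabilizers as first and last factors.
The factors are given by a formula in terms of certain paths in the Dynkin diagram, which are found from the tangent space at the base point.
The proof uses neither BP decompositions nor any classification of smooth Schubert varieties.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A resolution of a Schubert variety is useful in Kazhdan-Lusztig theory to the extent that its fibers can be computed.
The resolutions of Gelfand-MacPherson \cite{GM} are well suited to this, since they are assembled from parabolic subgroups.

Fix a connected reductive group \(G\) over \(\mathbf C\), a Borel subgroup \(B\) and a maximal torus \(T\subseteq B\), with Weyl group \((W,S)\).
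Write \(G_w=\overline{BwB}\) and \(X_w=G_w/B\), and let \(P_I\) be the standard parabolic subgroup attached to \(I\subseteq S\).
Larson \cite[\S5]{Larson} proved that for every smooth simply laced \(X_w\), multiplication gives an isomorphism
\begin{equation}\label{eq:mu}
\mu\colon P_{I_0}\times^{R_1}\cdots\times^{R_m}P_{I_m}\to G_w,\qquad R_k=P_{I_{k-1}}\cap P_{I_k},
\end{equation}
for suitable sets \(I_k\) satisfying
\begin{equation}\label{eq:ends}
I_0=\tau(w^{-1}),\qquad I_m=\tau(w),
\end{equation}
where \(\tau\) denotes the set of right descents.
Condition \eqref{eq:ends} allows \eqref{eq:mu} to be substituted into a longer twisted product.
He concluded that in the simply laced case, every resolution by a twisted product of Schubert varieties is a Gelfand-MacPherson resolution.
These two statements, Theorem~\ref{thm:main} and Corollary~\ref{cor:GM} below, are our subject; we do not revisit the small resolutions constructed in \cite{Larson}.

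The proof in \cite{Larson}, the only one we know of, starts from two theorems of Richmond-Slofstra \cite[Theorems 3.6 and 3.8]{RS16}: the existence of grassmannian BP decompositions, and the list of smooth grassmannian Schubert varieties.
These rest on the type-by-type analysis of Billey-Postnikov \cite{BP}, which uses a computer in exceptional types.
Iterating BP decompositions gives \eqref{eq:mu} and the first half of \eqref{eq:ends}.
The second half takes another induction and a delicate lemma on descents.

We work instead with equations for \(G_w\).
Put \(\hat s=S\smallsetminus\set s\).
A comparison of tangent spaces (Proposition~\ref{prop:equations}) shows that
\[
G_w=P_{\hat s_1}P_{\hat t_1}\cap\cdots\cap P_{\hat s_m}P_{\hat t_m},
\]
where \(s_i,t_i\) are the ends of certain paths in the Dynkin diagram.
Once the paths are numbered suitably (Key Lemma~\ref{lem:key}), the sets
\begin{equation}\label{eq:formula}
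I_k=S\smallsetminus\set{t_1,\ldots,t_k,\,s_{k+1},\ldots,s_m},\qquad 0\le k\le m,
\end{equation}
give \eqref{eq:mu} and both halves of \eqref{eq:ends} at once.
There is no induction on \(w\), and the fiber bundle structure of \(X_w\) is a consequence of the proof rather than an input.
Besides basic facts on roots and Bruhat order, we use normality of Schubert varieties, smoothness of torus fixed loci, and Poincar\'e duality.

Several ingredients have antecedents.
In type A, the equations above are the description of smooth Schubert varieties by inclusions (Ryan \cite{Ryan}, Gasharov-Reiner \cite{GR}), and Skandera \cite{Skandera} gave a Hecke algebra form of the factorization.
Our numbering of paths plays the role of the order on blocks in a staircase diagram \cite{RS17}.
Restriction to torus fixed loci comes from Billey-Braden \cite{BB}.
Overlaps with Gilboa-Lapid \cite{GL} and Hong-Lee-Lee \cite{HLL} are noted where they occur.

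\numberwithin{equation}{section}

\section{Products of Parabolic Subgroups}

This section gives a sufficient condition for \(\mu\) to be an isomorphism, and describes the product of two maximal parabolic subgroups.

Let \(\sigma(w)=\set{s\in S\mid s\le w}\) and \(\tau(w)=\set{s\in S\mid ws<w}\).
The stabilizers of \(G_w\) under left and right multiplication are \(P_{\tau(w^{-1})}\) and \(P_{\tau(w)}\).
Call \(X_w\) \emph{simply laced} if the Dynkin diagram of \(\sigma(w)\) is.
We use the subword property of Bruhat order \cite[Theorem 2.2.2]{BjB} without comment.

As usual, \(Y\times^RY'\) is the quotient of \(Y\times Y'\) by \((y,y')\sim(yr,r^{-1}y')\) for \(r\in R\).
Given \(I_0,\ldots,I_m\subseteq S\), let \(Z\) be the domain in \eqref{eq:mu}.
Then \(Z/B\) is an iterated bundle of flag varieties, so \(Z\) is smooth and irreducible and \(Z/B\) is complete.
The next lemma extends the two-factor case in \cite[\S3]{Larson}.

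\begin{lemma}\label{lem:interval}
Suppose that for each \(s\in S\), the indices \(k\) with \(s\in I_k\) are consecutive.
Then \(P_{I_0}\cdots P_{I_m}\) is closed in \(G\), and multiplication maps \(Z\) isomorphically onto it.
\end{lemma}

\begin{proof}
The image is closed because \(Z/B\) is complete.
It is irreducible and \((B\times B)\)-stable, so it is some \(G_u\), which is normal \cite[\S3.2]{BK}.
By Zariski's Main Theorem it suffices to prove injectivity.
If \(g_0\cdots g_m=g_0'\cdots g_m'\) and \(m\ge1\), then
\[
g_0^{-1}g_0'\in P_{I_0}\cap P_{I_1\cup\cdots\cup I_m}=P_{I_0\cap I_1}=R_1 .
\]
So we may choose representatives with \(g_0=g_0'\), cancel, and repeat.
\end{proof}

The Dynkin diagram is a forest with vertex set \(S\).
A \emph{walk} is a word in \(S\) whose consecutive letters are adjacent, and a \emph{path} is a walk without repeated letters.
For \(s,t\) in the same component, let \([s,t]=s\cdots t\) be the unique path from \(s\) to \(t\).
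We also regard it as an element of \(W\).

\begin{facts}\label{facts:paths}
Let \(x\in W\), with a fixed reduced word.
\begin{enumerate}[(a)]
\item \([s,t]\le x\) if and only if \([s,t]\) is a subword, if and only if some walk from \(s\) to \(t\) is a subword.
\item \([s,t]\not\le x\) if and only if \(G_x\subseteq P_{\hat s}P_{\hat t}\).
\end{enumerate}
\end{facts}

\begin{proof}
(a) A path has only one reduced word, and erasing the loops of a walk leaves a path.

(b) The set \(P_{\hat s}P_{\hat t}=BW_{\hat s}W_{\hat t}B\) is closed, so the inclusion means that \(x\in W_{\hat s}W_{\hat t}\).
Such an \(x\) has a reduced word made of a word without \(s\) followed by a word without \(t\), so \([s,t]\not\le x\).
If \(x\notin W_{\hat s}W_{\hat t}\), then \(s\) occurs in a reduced word for the shortest element \(u\) of \(xW_{\hat t}\).
As \(\tau(u)\subseteq\set t\), no letter other than \(t\) can be commuted to the right end of this word, so each such letter has an adjacent letter somewhere to its right.
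Starting from \(s\), we obtain a walk to \(t\) as a subword.
Hence \([s,t]\le u\le x\).
\end{proof}

\section{Tangent Spaces and Levi Subgroups}\label{sec:tangent}

Here we draw two consequences of smoothness by restricting to Levi subgroups.
\emph{Throughout \S\ref{sec:tangent} and \S\ref{sec:obstructions}, \(G\) is simply laced, \(X_w\) is smooth, and \(\sigma(w)=S\).}

Let \(\Phi\supseteq\Phi^+\) be the roots of \(G\) and \(B\), with the usual partial order.
Write \(r_\beta\) for the reflection in \(\beta\), and \(\supp\beta\subseteq S\) for the support of \(\beta\), which is connected.
Define \(\Psi\subseteq\Phi^+\) by
\[
T_{B/B}X_w=\bigoplus_{\beta\in\Psi}\fg_{-\beta}\subseteq\fg/\mathfrak b .
\]
This space is \(B\)-stable, so \(\Psi\) is a lower order ideal.
If \(r_\beta\le w\) then \(\beta\in\Psi\), since \(X_w\) contains the \(T\)-stable curve joining \(r_\beta B/B\) to \(B/B\).

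Let \(\Phi'\) be the intersection of \(\Phi\) with a linear subspace.
It is the root system of the centralizer \(L\) of a subtorus \(T_0\subseteq T\).
Let \(W'\) be its Weyl group and \(B_L=B\cap L\).
For \(x\in W\), the orbit \(LxB/B\) is a connected component of \((G/B)^{T_0}\), and is \(L\)-equivariantly isomorphic to \(L/B_L\) \cite[\S4.1]{BB}.
For \(x=e\) the following lemma and its proof appear in \cite[Proposition 3.1]{HLL}.

\begin{lemma}\label{lem:levi}
If \(x\le w\), then \(X_w\cap LxB/B\) is a smooth Schubert variety of \(L/B_L\).
For \(x=e\) its dimension is \(\#(\Psi\cap\Phi')\).
\end{lemma}

\begin{proof}
The fixed locus of a torus in a smooth variety is smooth, and its tangent spaces consist of the invariant tangent vectors \cite{Iversen}.
Our intersection is open and closed in \(X_w^{T_0}\), so it is smooth, and for \(x=e\) it has the stated dimension at \(B/B\).
It is closed and \(B_L\)-stable, so its irreducible components are Schubert varieties.
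These have a common point, so by smoothness there is only one.
\end{proof}

\begin{corollary}\label{cor:exchange}
Let \(r,r'\) be noncommuting reflections and \(g,h\in W\).
If \(gh\), \(grh\) and \(gr'h\) are \(\le w\), then so is \(grr'h\) or \(gr'rh\).
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:levi} with \(x=gh\) and \(W'=g\langle r,r'\rangle g^{-1}\), of type \(A_2\).
The set \(\set{z\in W'\mid zx\le w}\) is then a translate of a lower Bruhat interval of \(W'\).
Every such interval except \(\set e\) has equally many even and odd elements.
Our set contains two reflections, so it contains an even element other than \(e\), that is, \(grr'g^{-1}\) or \(gr'rg^{-1}\).
\end{proof}

The sum of the simple roots along a path is a root, which we call a \emph{path root}.

\begin{lemma}\label{lem:minimal}
Every minimal element \(\beta\) of \(\Phi^+\smallsetminus\Psi\) is the root of a path \([s,t]\not\le w\).
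\end{lemma}

\begin{proof}
We first show that a positive root \(\gamma\) which is not a path root has the form
\[
\eta=\beta_1+\beta_2+\beta_3+\beta_4\qquad\text{or}\qquad\theta=\eta+\beta_2,
\]
where the \(\beta_i\) are positive roots forming a \(D_4\) diagram with center \(\beta_2\).
Choose a simple root \(\alpha\) with \(\gamma':=r_\alpha\gamma=\gamma-\alpha\).
If \(\gamma'\) is a path root, then \(\alpha\) is off that path and adjacent to it, as \((\gamma',\alpha)<0\).
The neighbor of \(\alpha\) is an interior vertex, as \(\gamma\) is not a path root.
Take for \(\beta_2\) the simple root at this vertex, for \(\beta_1,\beta_3\) the sums on its two sides, and \(\beta_4=\alpha\).
Otherwise, induction on height gives four roots for \(\gamma'\).
If \(\alpha\) is among them they also serve for \(\gamma\), and if not, their images under \(r_\alpha\) do.

Suppose now that \(\beta\) is not a path root, so \(\beta=\eta\) or \(\beta=\theta\).
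The roots in the span of the \(\beta_i\) form a system \(\Phi'\) of type \(D_4\), with simple reflections \(r_i=r_{\beta_i}\) and longest element \(-1\).
Its ten positive roots other than \(\eta,\theta\) are smaller than \(\beta\), so they lie in \(\Psi\).
Let the Schubert variety of Lemma~\ref{lem:levi} (for \(x=e\)) be indexed by \(-y\in W'\).
By its dimension, \(y\) has length two in \(W'\) if \(\beta=\eta\), and length one if \(\beta=\theta\).
Since \(r_\beta\not\le w\), we have \(y\not\le-r_\beta\) in \(W'\).
As \(\theta,\beta_1,\beta_3,\beta_4\) are orthogonal,
\[
-r_\theta=r_1r_3r_4,\qquad -r_\eta=r_2r_1r_3r_4r_2 .
\]
Every element of length two is below \(-r_\eta\), so \(\beta=\theta\) and \(y=r_2\).
But six elements cover \(r_2\).
Our smooth Schubert variety then has six Schubert divisors and at most four Schubert curves, contrary to Poincar\'e duality.

So \(\beta\) is a path root.
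Identify \(W_{\supp\beta}\) with the symmetric group \(S_n\), so that \(r_\beta\) transposes \(1\) and \(n\).
One orientation of the path sends \(1\) to \(n\), and the other sends \(n\) to \(1\).
By Lemma~\ref{lem:levi}, there is a greatest \(v\in S_n\) with \(v\le w\).
If both orientations were \(\le v\), then \(v(1)=n\) and \(v(n)=1\).
Sorting the remaining entries would give \(r_\beta\le v\le w\), a contradiction.
\end{proof}

\begin{remark}
Dimensions \(10\) and \(11\) in type \(D_4\) are also excluded in \cite[Lemma 3.4]{HLL}, there by means of \cite{RS16}.
In type A, the last paragraph above and the case \(g=h=e\) of Corollary~\ref{cor:exchange} correspond to the two conditions on \(3\)-cycles in \cite[Theorem 1.1]{GL}.
\end{remark}

\section{Obstructions}\label{sec:obstructions}

We show that the paths of Lemma~\ref{lem:minimal} cut out \(G_w\), and then prove the lemma that puts them in order.

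\begin{definition}
For each minimal element of \(\Phi^+\smallsetminus\Psi\), fix a path \([s,t]\not\le w\) having that root.
These paths \([s_1,t_1],\ldots,[s_m,t_m]\) are the \emph{obstructions} of \(w\).
\end{definition}

Since \(\Psi\) is an ideal and supports are connected, a positive root \(\gamma\) satisfies
\begin{equation}\label{eq:Psi}
\gamma\in\Psi\iff\set{s_i,t_i}\not\subseteq\supp\gamma\ \text{ for every }i.
\end{equation}

\begin{proposition}\label{prop:equations}
We have \(G_w=\bigcap_iP_{\hat s_i}P_{\hat t_i}\).
Equivalently, \(x\le w\) if and only if no obstruction is \(\le x\).
In particular, proper subpaths of obstructions are \(\le w\).
\end{proposition}

\begin{proof}
The intersection \(Y\) contains \(G_w\) by Facts~\ref{facts:paths}~(b).
Each \(P_{\hat s_i}P_{\hat t_i}\) is an orbit of \(P_{\hat s_i}\times P_{\hat t_i}\), so its tangent space at \(1\) is \(\mathfrak p_{\hat s_i}+\mathfrak p_{\hat t_i}\).
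By \eqref{eq:Psi}, these spaces intersect in \(T_1G_w\).
Thus \(Y/B\) contains \(X_w\), while its tangent space at \(B/B\) has dimension only \(\dim X_w\).
So \(Y/B\) is smooth at \(B/B\), and \(X_w\) is its only irreducible component through that point.
But every component is a Schubert variety and contains \(B/B\).
Hence \(Y=G_w\).

The second statement is a translation by Facts~\ref{facts:paths}~(b).
The third follows because the roots of distinct obstructions are incomparable.
\end{proof}

For \(a,b\in S\), write \(a\to b\) if they are in the same component and \([a,b]\le w\).

\begin{keylemma}\label{lem:key}
Let \([s,t]\) be an obstruction.
If \(a\to t\) and \(s\to b\), then \(a\to b\).
\end{keylemma}

\begin{proof}
We use induction on the distance from \(a\) to \(b\).

Suppose first that \([s,b]\) and \([a,t]\) share a vertex \(p\).
Embed both as subwords of one reduced word for \(w\).
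If the letter \(p\) of \([s,b]\) came no later than the letter \(p\) of \([a,t]\), the walk \(s\cdots p\cdots t\) would be a subword, contradicting \([s,t]\not\le w\).
So it comes later, the walk \(a\cdots p\cdots b\) is a subword, and \(a\to b\).

Suppose now that the two paths are disjoint.
Let \([p,q]\) be the shortest path from a vertex of \([s,b]\) to a vertex of \([a,t]\), and let \(p'\) be its vertex just before \(q\) (possibly \(p'=p\)).
For suitable words \(x,y,x',y'\), possibly empty,
\begin{align*}
[s,b]&=x\,p\,y, & [s,t]&=x\,[p,p']\,q\,y',\\
[a,t]&=x'q\,y', & [a,b]&=x'q\,[p',p]\,y.
\end{align*}
We have \(s\to p'\), since \([s,p']\) is a proper subpath of \([s,t]\).
We also have \(p'\to b\).
This is given if \(p'=s\); otherwise \([p',t]\) is a proper subpath, so \(p'\to t\) and the induction hypothesis applies.

Let \(r=p\cdots p'\cdots p\) be the reflection in the root of \([p,p']\).
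It does not commute with \(q\).
Put
\[
u=x\,r\,y,\qquad v=x'q\,y'=[a,t].
\]
The words \(x,r,y,x',q,y'\) are reduced and have pairwise disjoint supports, so their concatenations below are reduced.
If a path is a subword of \(u\), its two ends occur in the same order in one of \([s,p']\), \([p',b]\), \([s,b]\), so that path is \(\le w\).
Hence no obstruction is below \(u\), and none is below \(v\) since \(v\le w\).

The only edge between \(\sigma(u)\) and \(\sigma(v)\) joins \(p'\) to \(q\), and neither of these letters occurs in \(x,y,x',y'\).
So with \(g=xx'\) and \(h=yy'\),
\begin{gather*}
gh=(xy)(x'y'),\qquad grh=u\,(x'y'),\qquad gqh=(xy)\,v,\\
grqh=uv,\qquad gqrh=vu.
\end{gather*}
In each product of the first line no edge joins the supports of the two factors, so a path below the product is below \(u\) or \(v\).
These three elements are therefore \(\le w\), by Proposition~\ref{prop:equations}.
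By Corollary~\ref{cor:exchange}, \(uv\le w\) or \(vu\le w\).
The first is impossible, as \([s,t]\) is a subword of \(uv\).
Hence \([a,b]\le vu\le w\).
\end{proof}

\section{Smooth Schubert Varieties and Resolutions}

We can now verify formula \eqref{eq:formula} and deduce the statement on resolutions.
The group \(G\) is again arbitrary, and \(R_k=P_{I_{k-1}}\cap P_{I_k}\) in the theorem.

\begin{theorem}[Larson]\label{thm:main}
For a simply laced Schubert variety \(X_w\), smoothness is equivalent to each of the following.
\begin{enumerate}[(i)]
\item Multiplication \(P_{I_0}\times^{R_1}\cdots\times^{R_m}P_{I_m}/B\to X_w\) is an isomorphism for some sets \(I_k\) with \(I_0=\tau(w^{-1})\).
\item Multiplication \(P_{I_0}\times^{R_1}\cdots\times^{R_m}P_{I_m}\to G_w\) is an isomorphism for some sets \(I_k\) with \(I_0=\tau(w^{-1})\) and \(I_m=\tau(w)\).
\end{enumerate}
\end{theorem}

\begin{proof}
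Dividing by \(B\) shows that (ii) implies (i), and (i) implies smoothness.
Let \(X_w\) be smooth.
It suffices to find sets \(I_k\subseteq\sigma(w)\) satisfying \eqref{eq:ends} and the hypothesis of Lemma~\ref{lem:interval}, with \(P_{I_0}\cdots P_{I_m}=G_w\).
This can be done in the quotient of \(P_{\sigma(w)}\) by its unipotent radical, so we may assume that \(\sigma(w)=S\) and \(G\) is simply laced.

Let \(A_i=\set{a\in S\mid a\to t_i}\), and number the obstructions so that \(\#A_1\le\cdots\le\#A_m\).
If \(s_i\to t_j\), then \(A_i\subseteq A_j\) by Key Lemma~\ref{lem:key}, and \(s_i\in A_j\smallsetminus A_i\).
Thus
\begin{equation}\label{eq:order}
s_i\to t_j\quad\Longrightarrow\quad i<j.
\end{equation}
Define \(I_k\) by \eqref{eq:formula}, and let \(\Pi=P_{I_0}\cdots P_{I_m}\).
Each \(s_i\) is removed for \(k<i\) and each \(t_i\) for \(k\ge i\).
So Lemma~\ref{lem:interval} applies, and \(\Pi\) is closed and smooth.
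For the same reason \(\Pi\subseteq P_{\hat s_i}P_{\hat t_i}\) for all \(i\), so \(\Pi\subseteq G_w\) by Proposition~\ref{prop:equations}.

Let \(\gamma\in\Psi\).
If \(s_i,t_j\in\supp\gamma\), then \([s_i,t_j]\) lies in \(\supp\gamma\) and contains no obstruction by \eqref{eq:Psi}.
So \(s_i\to t_j\), and \(i<j\) by \eqref{eq:order}.
It follows that \(\supp\gamma\subseteq I_k\), where \(k\) is the largest index with \(s_k\in\supp\gamma\), or \(k=0\) if there is none.
Therefore \(T_1G_w\subseteq\sum_k\mathfrak p_{I_k}\subseteq T_1\Pi\).
As \(\Pi\) is smooth, \(\dim\Pi\ge\dim G_w\), and so \(\Pi=G_w\).

In particular \(P_{I_0}G_w=G_w\), so \(I_0\subseteq\tau(w^{-1})\).
Left multiplication by \(s_i\) does not preserve \(G_w\), because it takes a proper subpath of \([s_i,t_i]\) to \([s_i,t_i]\) itself.
Hence \(\tau(w^{-1})=S\smallsetminus\set{s_1,\ldots,s_m}=I_0\).
The same argument with right multiplication by \(t_i\) gives \(\tau(w)=I_m\).
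\end{proof}

For \(I\subseteq S\), put \(X_w^I=G_wP_I/P_I\).
A \emph{Gelfand-MacPherson resolution} of \(X_w^I\) is a birational multiplication map
\[
P_{K_0}\times^{Q_1}\cdots\times^{Q_n}P_{K_n}/P_I\to X_w^I,\qquad Q_j=P_{K_{j-1}}\cap P_{K_j},
\]
with \(K_0=\emptyset\) and \(K_n=I\).
The map \([g_0,\ldots,g_n]\mapsto(g_0\cdots g_{j-1}Q_j)_j\) identifies its domain with the iterated fiber product used in \cite{GM}.

\begin{corollary}[Larson]\label{cor:GM}
Let \(w\) be longest in \(wW_I\), with \(X_w\) simply laced.
Let \(R_i\) be standard parabolic subgroups stabilizing \(G_{w_{i-1}}\) on the right and \(G_{w_i}\) on the left.
If multiplication
\[
\mu\colon G_{w_0}\times^{R_1}\cdots\times^{R_m}X_{w_m}^I\to X_w^I
\]
is a resolution of singularities, then it is isomorphic over \(X_w^I\) to a Gelfand-MacPherson resolution.
\end{corollary}

\begin{proof}
We may take \(w_m\) longest in \(w_mW_I\).
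Then \(\prod_iG_{w_i}\) is a principal bundle over the domain, so each \(G_{w_i}\) is smooth.
Each \(X_{w_i}\) is simply laced, as \(w_i\le w\).
The isomorphisms of Theorem~\ref{thm:main}~(ii) are equivariant for both stabilizers of \(G_{w_i}\), so we may substitute them into the domain.
Adding a first factor \(B\) and a last factor \(P_I\) gives a product of the required form, except that we only know \(Q_j\subseteq P_{K_{j-1}}\cap P_{K_j}\).
If one inclusion were strict, enlarging \(Q_j\) would factor \(\mu\) through a variety of smaller dimension, and \(\mu\) would not be birational.
\end{proof}

\begin{example}
Take the smooth permutation \(w=(\,3\ 6\ 5\ 2\ 1\ 4\,)\) in type \(A_5\), and write \(S=\set{1,\ldots,5}\).
The obstructions are \([3,1]\) and \([3,5]\), with \(A_1=\set{1,2}\) and \(A_2=\set{4,5}\).
Formula \eqref{eq:formula} gives
\[
I_0=\set{1,2,4,5}=\tau(w^{-1}),\qquad I_1=\set{2,4,5},\qquad I_2=\set{2,3,4}=\tau(w).
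\]
The middle factor is absorbed by the first, so \(G_w\cong P_{\set{1,2,4,5}}\times^{P_{\set{2,4}}}P_{\set{2,3,4}}\).
Accordingly \(\ell(w)=6-2+6=10\).
\end{example}

\end{document}
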